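\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmac}{\ell_{\mathrm{mac}}}
\newcommand{\lmic}{\ell_{\mathrm{mic}}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Upper tails for arithmetic progressions]{Upper tails for arithmetic progressions via random conditioning}
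\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper tail large deviation rate for the number of $k$-term arithmetic progressions in a $p$-random subset of $\{1,\dots,N\}$ or $\ZZ/N\ZZ$, first determined by Bhattacharya, Ganguly, Shao, and Zhao. For a fixed relative deviation, the proof works whenever $p\to0$ and $Np^{k/2}/\log N\to\infty$, which is the optimal range found by Harel, Mousset, and Samotij. The main step is a mean-field bound for hypergraphs with small codegrees. It follows by revealing a random set of coordinates and applying the chain rule for relative entropy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $k\ge3$, let $\Omega$ be $[N]=\{1,\dots,N\}$ or $\ZZ/N\ZZ$, and form $\Omega_p$ by keeping each element of $\Omega$ independently with probability $p$. We study the probability that the number $X$ of $k$-term arithmetic progressions ($k$-APs) in $\Omega_p$ exceeds its mean by a factor of $1+\delta$.

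Warnke~\cite{War} found the order of magnitude of the logarithm of this probability. Its leading constant was determined by Bhattacharya, Ganguly, Shao, and Zhao~\cite{BGSZ} for $p\to0$ with $p\ge N^{-1/(6k(k-1))}\log N$. Their proof combines Eldan's form~\cite{Eld} of the non-linear large deviation principle (LDP) of Chatterjee and Dembo~\cite{CD} with a Gaussian width estimate, which Bri\"et and Gopi~\cite{BG} later improved. Harel, Mousset, and Samotij~\cite{HMS} then reached the optimal range of $p$ by another route. They use high moments to show that the tail event is dominated by the appearance of a small structured set, called a core, and then bound the number of cores of each size. The outcome is the following theorem.

\begin{theorem}[\cite{BGSZ,HMS}]\label{thm:main}
Fix $k\ge3$ and $\delta>0$, and let $\Omega=[N]$. If $p\to0$ and $Np^{k/2}/\log N\to\infty$, then
\[
\PP(X\ge(1+\delta)\EE X)=p^{(1+o(1))\sqrt\delta\,Np^{k/2}}.
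\]
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. It consists of Sections~\ref{sec:pin}, \ref{sec:meanfield}, \ref{sec:macro} and~\ref{sec:integers}, and assumes only the basic properties of entropy. It needs no Gaussian widths, high moments or enumeration of cores.

The idea is as follows. Conditioning on the tail event produces a measure whose relative entropy $D$ is exactly minus the log-probability. Reveal a small random fraction of the coordinates. After this, the mutual informations between all pairs of coordinates add up to $O(D)$ on average. Two points lie in only $O(1)$ progressions, so treating the remaining coordinates as independent loses only a small fraction of the $k$-APs, plus $O(D)$ more. This is harmless when $D=o(\EE X)$. At the rate in Theorem~\ref{thm:main}, that condition is precisely $Np^{k/2}/\log N\to\infty$.

Decorrelating a measure by revealing random coordinates is known as pinning or correlation rounding~\cite{Mon,RT}. Jain, Koehler, and Risteski~\cite{JKR} used it to justify mean-field approximations. The closest earlier work is that of Kozma and Samotij~\cite{KS}, who applied random conditioning to \emph{lower} tails, including those of $k$-APs. They observe that their method is less efficient for upper tails, chiefly because it uses Harris's inequality to keep the conditional marginals below $p$. Our argument needs no bound on the marginals, because the errors caused by correlations are charged to $D$ itself. We have not seen the resulting inequality, Theorem~\ref{thm:hyp}, elsewhere.

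The same argument gives the other tail estimates of~\cite{BGSZ}, in which $\delta$ may tend to zero and $\Omega$ may be cyclic, under weaker hypotheses. These are the LDP itself and the rates at two scales.
\begin{enumerate}
\item At the \emph{macroscopic} scale, which includes fixed $\delta$, the cheapest way to create the extra $k$-APs is to plant an interval.
\item At the \emph{microscopic} scale, it is cheaper to raise the density slightly everywhere.
\end{enumerate}
One lemma handles the variational problem at both scales. We quote two results on sumsets, also used in~\cite{BGSZ}, solely to identify the macroscopic constant for $\ZZ/N\ZZ$. For $\Omega=[N]$, still smaller deviations are treated in~\cite{HMS2}, and we do not recover those results.

Theorem~\ref{thm:hyp} is not specific to progressions. For triangles in $G(n,p)$ the codegrees are at most $1$ and the mean has order $n^3p^3$, while planting a clique costs $O(n^2p^2\log(1/p))$. So for fixed $\delta$ and $p\to0$, the theorem bounds the upper tail by the variational problem of Lubetzky and Zhao~\cite{LZ} as soon as $np/\log n\to\infty$. This is again the range obtained in~\cite{HMS}.

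\section{Statements of results}

\subsection{Notation}

Limits are taken as $N\to\infty$ with $k$ fixed, and $p\in(0,1)$ and $\delta>0$ may depend on $N$. We use $\lesssim$, $\asymp$ and $\sim$ in their usual senses, and put $L=\log(1/p)$. Let
\[
I_p(y)=y\log\frac yp+(1-y)\log\frac{1-y}{1-p}.
\]
Let $\cH$ be a $k$-uniform hypergraph on a finite set $V$, with repeated edges allowed. For $f\colon V\to[0,1]$ and $x>0$, define
\[
T(f)=\sum_{\sigma\in\cH}\prod_{v\in\sigma}f(v),\qquad
I_p(f)=\sum_{v\in V}I_p(f(v)),\qquad
\Phi(x)=\inf\{I_p(f):T(f)\ge x\},
\]
where $\inf\emptyset=\infty$. Let $X=T(\one_{V_p})$ be the number of edges inside the $p$-random subset $V_p$.

Except in Theorem~\ref{thm:hyp} and its proof, $V=\Omega$, and $\cH$ has one edge $\{a,a+b,\dots,a+(k-1)b\}$ for each pair $(a,b)$ for which these are $k$ distinct elements of $\Omega$. In $[N]$ this counts each $k$-AP twice, which does not affect the tail event. We write
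\[
\mu=\EE X=p^k|\cH|,\qquad \phi(\delta)=\Phi((1+\delta)\mu),\qquad D=-\log\PP(X\ge(1+\delta)\mu).
\]
We have $|\cH|\le N^2$, with $|\cH|\sim N^2/(k-1)$ for $[N]$ and $|\cH|\sim N^2$ for $\ZZ/N\ZZ$. Every $v\in\Omega$ has degree $d(v)\asymp N$. Two distinct points lie in at most $k^3$ edges, since once their positions in the progression are chosen there are at most $k-1$ possibilities for $b$. Hence, for $w\colon\Omega\to[0,\infty)$,
\begin{equation}\label{eq:pairs}
\sum_{\sigma\in\cH}\ \sum_{\{u,v\}\subset\sigma}w(u)w(v)\le k^3\|w\|_1^2.
\end{equation}

\subsection{Large deviation principle}

All our upper bounds on tail probabilities come from the following inequality.

\begin{theorem}\label{thm:hyp}
Let $k\ge2$, and let $\cH$ be a $k$-uniform hypergraph in which any two distinct vertices lie in at most $\Delta$ edges. For all $p,\kappa,\eta\in(0,1)$ and $x>0$,
\[
-\log\PP(X\ge x)\ \ge\ \min\Bigl\{(1-\kappa)\,\Phi((1-\eta)x),\ \Bigl(\frac{\kappa\eta}{3k}\Bigr)^{k+1}\frac x\Delta\Bigr\}.
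\]
\end{theorem}

For $k$-APs it leads to an LDP, which we prove in Section~\ref{sec:ldp}.

\begin{theorem}\label{thm:ldp}
Fix $k\ge3$ and let $\Omega=[N]$ or $\ZZ/N\ZZ$. Suppose that $p$ is bounded away from $1$, that $\delta=O(1)$, and that
\begin{equation}\label{eq:ldp-range}
N(\delta p)^{k-1}\to\infty.
\end{equation}
Then, for some $\kappa=\kappa_N\to0$,
\[
(1-o(1))\,\phi((1-\kappa)\delta)\le D\le(1+o(1))\,\phi((1+\kappa)\delta).
\]
\end{theorem}

When $p\to0$, the behavior of $\phi(\delta)$ is governed by the parameter
\[
\xi=\delta^{-3}p^{k-2}L^2.
\]

\subsection{Macroscopic scale}

This is the case $\xi\to0$, treated in Section~\ref{sec:macro}.

\begin{theorem}\label{thm:macro}
Fix $k\ge3$ and let $\Omega=[N]$, or $\Omega=\ZZ/N\ZZ$ with $N$ prime. Suppose that $p\to0$, $\delta=O(1)$, $\delta\mu\to\infty$ and $\xi\to0$. Then
\[
\phi(\delta)\sim L\sqrt{(k-1)\delta\mu}\sim
\begin{cases}
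\sqrt\delta\,Np^{k/2}L&\text{if }\Omega=[N],\\
\sqrt{(k-1)\delta}\,Np^{k/2}L&\text{if }\Omega=\ZZ/N\ZZ.
\end{cases}
\]
Moreover, $D\sim\phi(\delta)$ provided that
\begin{equation}\label{eq:macro-range}
\delta^{k+1/2}Np^{k/2}/L\to\infty.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} is a special case. Its hypotheses give $\xi\to0$, $\delta\mu\to\infty$ and $L\le\log N$ for large $N$, and hence \eqref{eq:macro-range}.

\subsection{Microscopic scale}

This is the case $\xi\to\infty$, treated in Section~\ref{sec:micro}.

\begin{theorem}\label{thm:micro}
Fix $k\ge3$ and let $\Omega=[N]$ or $\ZZ/N\ZZ$. Suppose that $p\to0$ and $\xi\to\infty$. Then $\phi(\delta)\sim\delta^2Np/(2\gamma)$, where $\gamma=k^2$ for $\Omega=\ZZ/N\ZZ$, and
\begin{equation}\label{eq:gamma}
\gamma=\frac43\Bigl(k+\sum_{0\le i<j<k}\frac{(k-1)^2-i^2-(k-1-j)^2}{(k-1-i)j}\Bigr)
\end{equation}
for $\Omega=[N]$. Moreover, $D\sim\phi(\delta)$ provided that \eqref{eq:ldp-range} holds.
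\end{theorem}

\begin{remark}
Theorems~\ref{thm:ldp}--\ref{thm:micro} contain the LDP of~\cite{BGSZ} and both of its corollaries on tail probabilities. Those results assume $\delta=O(1)$ and $\delta p^k\ge N^{-\alpha}$, with an exponent satisfying $(k-1)\alpha\le1/3$ in every case. This implies \eqref{eq:ldp-range}. When $\xi\to0$ it also implies \eqref{eq:macro-range}, whose left side equals $N(\delta p)^{k-1}\xi^{-1/2}$. The count in~\cite{BGSZ} includes progressions with repeated terms. There are $O(N)$ of them, and $N=o(\delta\mu)$ in that range, so they only perturb $\delta$ by $o(\delta)$ in the tail event and in the variational problem.
\end{remark}

\section{Random conditioning and non-linear large deviations}

We write $H$ for Shannon entropy and $\KL$ for relative entropy. For probability measures $P,Q$ on a finite set, an event $\cE$, and $\theta\ge0$, Jensen's inequality gives $\theta P(\cE)-\KL(P\|Q)\le\log\EE_Q\,e^{\theta\one_\cE}$. Since $\log(1+z)\le z$,
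\begin{equation}\label{eq:DV}
\theta P(\cE)\le\KL(P\|Q)+(e^\theta-1)Q(\cE).
\end{equation}
For Bernoulli measures this reads
\begin{equation}\label{eq:DVber}
\theta y\le I_p(y)+(e^\theta-1)p\qquad(0\le y\le1).
\end{equation}

\subsection{A pinning lemma}\label{sec:pin}

Let $Y$ be any random vector in $\{0,1\}^V$, and let $Y_S$ be its restriction to $S\subseteq V$. For distinct $u,v\in V$, consider the conditional mutual information
\[
J_{uv}(S)=H(Y_v\mid Y_S)-H(Y_v\mid Y_{S\cup\{u\}})\ge0.
\]
It vanishes if $u\in S$ or $v\in S$. The next lemma is a version of the pinning lemma of~\cite{Mon,RT} in which the bounds are proportional to the relative entropy of $Y$.

\begin{lemma}\label{lem:pin}
Let $D$ be the relative entropy of the law of $Y$ with respect to $\Ber(p)^V$, and let $0<\eps<1/2$. There is $\rho\in[\eps,2\eps]$ with the following property. If $W$ is a $\rho$-random subset of $V$ independent of $Y$, and $q_v=\PP(Y_v=1\mid W,Y_W)$, then
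\[
\EE\sum_{v\notin W}I_p(q_v)\le D\qquad\text{and}\qquad\EE\sum_{u\ne v}J_{uv}(W)\le\frac D\eps.
\]
\end{lemma}

\begin{proof}
Let $K(S)$ be the relative entropy of the law of $Y_S$ with respect to $\Ber(p)^S$. For distinct $u,v\notin S$,
\begin{gather*}
K(S\cup\{v\})-K(S)=\EE\,I_p\bigl(\PP(Y_v=1\mid Y_S)\bigr),\\
K(S\cup\{u,v\})-K(S\cup\{u\})-K(S\cup\{v\})+K(S)=J_{uv}(S).
\end{gather*}
The first identity is the chain rule. The second holds because $K(S)+H(Y_S)$ is an additive function of $S$.

Let $F(\rho)=\EE K(W)$, where $W$ is $\rho$-random. This is a nonnegative polynomial on $[0,1]$ with $F(0)=0$ and $F(1)=D$. If each vertex $v$ is given its own inclusion probability, then $\EE K(W)$ is multilinear, and its partial derivative in the $v$th variable is $\EE[K(W\cup\{v\})-K(W)\mid v\notin W]$. Differentiating once and twice therefore gives
\[
(1-\rho)F'(\rho)=\EE\sum_{v\notin W}I_p(q_v),\qquad
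(1-\rho)^2F''(\rho)=\EE\sum_{u\ne v}J_{uv}(W),
\]
the last sum being over ordered pairs. In particular, $F$ is nondecreasing and convex. Hence $(1-\rho)F'(\rho)\le F(1)-F(\rho)\le D$ for every $\rho$. Also
\[
\int_0^1(1-\rho)^2F''(\rho)\,d\rho\le\int_0^1(1-\rho)F''(\rho)\,d\rho=D-F'(0)\le D,
\]
so $(1-\rho)^2F''(\rho)\le D/\eps$ for some $\rho\in[\eps,2\eps]$.
\end{proof}

\subsection{The mean-field bound}\label{sec:meanfield}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Put $\eps=\kappa\eta/(3k)$ and $D=-\log\PP(X\ge x)$. We may assume that $\Delta D\le\eps^{k+1}x$. Let $Y$ be the indicator vector of $V_p$ conditioned on $X\ge x$. Its law has relative entropy $D$ with respect to $\Ber(p)^V$. Take $\rho$, $W$ and $q_v$ from Lemma~\ref{lem:pin}, and let $\cF$ be the $\sigma$-field generated by $(W,Y_W)$. Define a random function $f$ by $f(v)=q_v$ for $v\notin W$ and $f(v)=p$ for $v\in W$. Then $\EE I_p(f)\le D$, so it suffices to show that $T(f)\ge(1-\eta)x$ with probability at least $1-\kappa$.

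For an edge $\sigma=\{v_1,\dots,v_k\}$, let $C_\sigma$ be the relative entropy of the conditional law of $Y_\sigma$ given $\cF$ with respect to the product of its marginals. For each $S\subseteq V$, the chain rule gives
\[
\EE[C_\sigma\mid W=S]=\sum_{j=1}^kH(Y_{v_j}\mid Y_S)-H(Y_\sigma\mid Y_S)=\sum_{i<j}J_{v_iv_j}(S\cup\{v_1,\dots,v_{i-1}\}).
\]
The set $W\cup\{v_1,\dots,v_{i-1}\}$ is distributed as $W$ conditioned on an event of probability $\rho^{i-1}\ge\eps^{k-2}$. Since $J\ge0$, it follows that $\EE C_\sigma\le\eps^{2-k}\sum_{i<j}\EE J_{v_iv_j}(W)$. Each pair of vertices lies in at most $\Delta$ edges, so Lemma~\ref{lem:pin} yields
\begin{equation}\label{eq:totalC}
\EE\sum_{\sigma\in\cH}C_\sigma\le\Delta\eps^{1-k}D\le\eps^2x.
\end{equation}

Apply \eqref{eq:DV} with $\theta=\eps$ to the two measures defining $C_\sigma$, and use $e^\eps-1\le\eps+\eps^2$. For every edge $\sigma$ disjoint from $W$ we obtain
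\begin{equation}\label{eq:edge}
\PP(Y_v=1\text{ for all }v\in\sigma\mid\cF)\le(1+\eps)\prod_{v\in\sigma}f(v)+\frac{C_\sigma}\eps.
\end{equation}
The set $\{v:Y_v=1\}$ always contains at least $x$ edges. Let $B$ be the fraction of these edges that meet $W$. As $W$ is independent of $Y$, we have $\EE B\le k\rho\le2k\eps$. At least $(1-B)x$ of the edges avoid $W$, so summing \eqref{eq:edge} gives
\[
(1-\EE[B\mid\cF])\,x\le(1+\eps)T(f)+\frac1\eps\sum_\sigma C_\sigma.
\]
Since $(1-z)/(1+\eps)\ge1-z-\eps$ for $z\ge0$, we conclude that
\[
T(f)\ge(1-Z)x,\qquad\text{where}\quad Z=\eps+\EE[B\mid\cF]+\frac1{\eps x}\sum_\sigma C_\sigma\ge0.
\]
By \eqref{eq:totalC}, $\EE Z\le(2k+2)\eps\le\kappa\eta$. Markov's inequality gives $\PP(Z\le\eta)\ge1-\kappa$, as required.
\end{proof}

We now return to $k$-APs.

\begin{corollary}\label{cor:upper}
If $\delta=O(1)$ and $\phi(\delta)=o(\delta^{k+1}\mu)$, then $D\ge(1-\kappa)\phi((1-\kappa)\delta)$ for large $N$, whenever $\kappa\to0$ sufficiently slowly.
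\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hyp} with $\Delta=k^3$, $x=(1+\delta)\mu$ and $\eta=\kappa\delta/(1+\delta)$. The first term in the minimum is $(1-\kappa)\phi((1-\kappa)\delta)\le\phi(\delta)$. The second has order $\kappa^{2k+2}\delta^{k+1}\mu$, so it is the larger one if $\kappa\to0$ slowly enough.
\end{proof}

\subsection{The LDP for $k$-APs}\label{sec:ldp}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
If $(1+\delta)p^k>1$, then $D=\phi(\delta)=\infty$ and there is nothing to prove. Otherwise the constant function $(1+\delta)^{1/k}p$ is admissible. Since $I_p(y)\le(y-p)^2/(p(1-p))$, it shows that
\begin{equation}\label{eq:constant}
\phi(\delta)\lesssim\delta^2Np.
\end{equation}
By \eqref{eq:ldp-range} this is $o(\delta^{k+1}\mu)$, so Corollary~\ref{cor:upper} gives the lower bound on $D$.

The upper bound is a standard change of measure. Let $\cE=\{X\ge(1+\delta)\mu\}$, and let $\kappa\to0$ so slowly that $\kappa^2\delta^2Np^{k-1}\to\infty$, which \eqref{eq:ldp-range} allows. We may assume that $\phi((1+\kappa)\delta)$ is finite. Let $f$ attain it. Moving $f$ towards the constant $p$ decreases $I_p(f)$, so $T(f)=(1+(1+\kappa)\delta)\mu$. By \eqref{eq:DVber} with $\theta=1$ and \eqref{eq:constant} applied to $(1+\kappa)\delta$, we have $\|f\|_1\le I_p(f)+2Np\lesssim Np$.

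Let $\PP_f$ be the product measure with marginals $f$, under which $X$ has mean $T(f)$. At most $k^3$ edges coincide with a given edge $\sigma$ as sets. Any other edge that meets $\sigma$ contains a point of $\sigma$ and a point outside $\sigma$. Therefore
\[
\Var_fX\le\sum_{\sigma\cap\sigma'\ne\emptyset}\ \prod_{v\in\sigma\cup\sigma'}f(v)\le k^3\,T(f)(1+k\|f\|_1)\lesssim Np\mu=o\bigl((\kappa\delta\mu)^2\bigr).
\]
Chebyshev's inequality gives $\PP_f(\cE)\to1$. The same variance bound for the constant function $p$ gives $\PP(\cE)\to0$, that is, $D\to\infty$. Finally, \eqref{eq:DV} with $P=\PP_f$, $Q=\PP$ and $\theta=D$ gives $D\,\PP_f(\cE)\le I_p(f)+1$. Thus $D\le(1+o(1))I_p(f)$.
\end{proof}

\section{Variational problem at the macroscopic scale}\label{sec:macro}

In this section and the next, $p\to0$ and $\delta=O(1)$. Write $t=\delta\mu\asymp\delta N^2p^k$ for the required excess. The costs of the two competing constructions will be
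\[
\lmac=L\sqrt{(k-1)t}\asymp\sqrt\delta\,Np^{k/2}L,\qquad
\lmic=\frac{\delta^2p|\cH|^2}{2\|d\|_2^2}\asymp\delta^2Np.
\]
Note that $(\lmac/\lmic)^2\asymp\xi$.

\subsection{Thresholding}

The following lemma replaces the separate thresholding arguments used for the two scales in~\cite{BGSZ}. Its error terms are uniform in $f$.

\begin{lemma}\label{lem:threshold}
Let $0<\ell\le\min\{\lmac,\lmic\}$. For every $f\colon\Omega\to[0,1]$ with $I_p(f)\le\ell$, there is $h\colon\Omega\to[0,1]$ with $\|h\|_1\le(1+o(1))\ell/L$ and
\[
T(f)\le\mu+t\sqrt{\ell/\lmic}+T(h)+o(t).
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $\max\{f,p\}$, we may assume that $g=f-p\ge0$. Put $h=f\one_{\{f>L^{-3}\}}$ and $h'=f\one_{\{f>2p\}}$. Taking $e^\theta=y/p$ in \eqref{eq:DVber} gives $I_p(y)\ge y(\log(y/p)-1+p/y)$ for $y\ge p$. The last factor is increasing in $y$, so
\[
\|h\|_1\le\frac{\ell}{L-3\log L-1}\qquad\text{and}\qquad\|h'\|_1\le6\ell.
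\]

Next we bound $g$. Since $k\ge3$,
\begin{equation}\label{eq:ell-small}
\ell\le\lmac^{2/3}\lmic^{1/3}\asymp\delta Np^{(k+1)/3}L^{2/3}=o(\delta Np).
\end{equation}
By \eqref{eq:DVber}, $\theta g(v)\le I_p(f(v))+(e^\theta-1-\theta)p$. Take $\theta=\lambda d(v)$ with $\lambda=\sqrt{2\ell/p}/\|d\|_2$, so that $\theta\asymp\sqrt{\ell/(Np)}=o(1)$. Summing over $v$ gives $\lambda\langle d,g\rangle\le(2+o(1))\ell$. Equivalently,
\begin{equation}\label{eq:linear}
p^{k-1}\langle d,g\rangle\le(1+o(1))\,t\sqrt{\ell/\lmic}.
\end{equation}
As $d(v)\asymp N$, it also gives $\|g\|_1\lesssim\sqrt{Np\ell}$. Now split the edges into three classes.

\emph{Edges on which $f>L^{-3}$ throughout} contribute $T(h)$ to $T(f)$.

\emph{Edges with at most one point where $f>2p$.} Here $g\le p$ at all points but one, so expanding the product gives
\[
\prod_{v\in\sigma}(p+g(v))\le p^k+p^{k-1}\sum_{v\in\sigma}g(v)+2^kp^{k-2}\sum_{\{u,v\}\subset\sigma}g(u)g(v).
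\]
By \eqref{eq:pairs}, these edges contribute at most $\mu+p^{k-1}\langle d,g\rangle+O(p^{k-2}\|g\|_1^2)$. The last term is $O(Np^{k-1}\ell)=o(t)$ by \eqref{eq:ell-small}.

\emph{All other edges.} The two largest values of $f$ on such an edge exceed $2p$, and the smallest is at most $L^{-3}$. Since $k\ge3$, \eqref{eq:pairs} bounds their contribution by $k^3L^{-3}\|h'\|_1^2\lesssim L^{-3}\lmac^2=o(t)$.

Adding the three contributions and using \eqref{eq:linear} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:macro}}

We need one extremal estimate, which is proved in Section~\ref{sec:extremal}.

\begin{proposition}\label{prop:extremal}
Let $h\colon\Omega\to[0,1]$.
\begin{enumerate}
\item If $\Omega=[N]$, then $T(h)\le\|h\|_1^2/(k-1)$.
\item If $\Omega=\ZZ/N\ZZ$ with $N$ prime and $\|h\|_1=o(N)$, then $T(h)\le(1+o(1))\|h\|_1^2/(k-1)$.
\end{enumerate}
\end{proposition}

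Since $\xi\to0$, we have $\lmac=o(\lmic)$. Fix $c\in(0,1)$ and suppose that $I_p(f)\le c\lmac$. The function $h$ given by Lemma~\ref{lem:threshold} has $\|h\|_1\le(c+o(1))\sqrt{(k-1)t}=o(N)$. Proposition~\ref{prop:extremal} then gives $T(f)\le\mu+(c^2+o(1))t$, which is less than $\mu+t$ for large $N$. Hence $\phi(\delta)\ge(1-o(1))\lmac$.

Conversely, an interval $S$ of $n$ points, where $k\le n<N/2$, contains at least
\[
2\sum_{b\ge1}\max\{n-(k-1)b,0\}\ge\frac{(n-k)^2}{k-1}
\]
edges. As $t\to\infty$, we can choose $n\sim\sqrt{(k-1)t}$ so that $(1-p^k)T(\one_S)\ge t+1$. The function $f$ equal to $1$ on $S$ and to $p$ elsewhere has $T(f)\ge\mu+t+1$ and $I_p(f)=nL\sim\lmac$. Thus $\phi(\delta)\sim\lmac$.

It remains to estimate $D$. Condition \eqref{eq:macro-range} says that $\lmac=o(\delta^{k+1}\mu)$. So Corollary~\ref{cor:upper}, with the asymptotics just proved applied to $(1-\kappa)\delta$, gives $D\ge(1-o(1))\lmac$. In the other direction, $\EE[X\mid S\subseteq\Omega_p]=T(f)\ge\mu+t+1$ and $X\le N^2$. Hence $\PP(X\ge\mu+t\mid S\subseteq\Omega_p)\ge N^{-2}$, and
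\[
D\le nL+2\log N.
\]
Since $\xi\to0$, we have $\delta\ge p^k$ for large $N$, so $N^2\lesssim tp^{-2k}$. Therefore $2\log N\le\log t+O(L)=o(\lmac)$, and $D\sim\lmac$. \qed

\section{Variational problem at the microscopic scale}\label{sec:micro}

\subsection{Proof of Theorem~\ref{thm:micro}}

Since $\xi\to\infty$, we have $\delta\to0$ and $\lmic=o(\lmac)$. Fix $c\in(0,1)$ and suppose that $I_p(f)\le c\lmic$. By \eqref{eq:pairs}, the function $h$ from Lemma~\ref{lem:threshold} satisfies $T(h)\lesssim(\lmic/L)^2=o(t)$. So $T(f)\le\mu+(\sqrt c+o(1))t$, and hence $\phi(\delta)\ge(1-o(1))\lmic$.

For the reverse inequality we use the construction of~\cite{BGSZ}. Let $g=\delta p|\cH|\,d/\|d\|_2^2$, whose values are $O(\delta p)=o(p)$. Then
\[
T(p+g)\ge\mu+p^{k-1}\langle d,g\rangle=\mu+t,\qquad I_p(p+g)\sim\frac{\|g\|_2^2}{2p}=\lmic,
\]
by Taylor's theorem and $I_p''(y)=1/(y(1-y))$. Thus $\phi(\delta)\sim\lmic$. The same holds with $(1\pm\kappa)\delta$ in place of $\delta$ for any $\kappa\to0$, so under \eqref{eq:ldp-range} Theorem~\ref{thm:ldp} gives $D\sim\lmic$. It remains only to check that $N\|d\|_2^2/|\cH|^2\to\gamma$.

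\subsection{The constant}

In $\ZZ/N\ZZ$ we have $d(v)=kN+O(1)$, so the limit is $k^2$. For $[N]$, let $\Lambda_\alpha(y)=\min\{y/\alpha,(1-y)/(1-\alpha)\}$, with $\Lambda_0(y)=1-y$ and $\Lambda_1(y)=y$. The number of pairs $(a,b)$ with $b>0$ that give an edge with $a+jb=v$ is $\frac N{k-1}\Lambda_{j/(k-1)}(v/N)+O(1)$. Doubling to account for $b<0$, and passing to a Riemann sum, we find that
\[
\frac{N\|d\|_2^2}{|\cH|^2}\to4\int_0^1\Bigl(\sum_{j=0}^{k-1}\Lambda_{j/(k-1)}(y)\Bigr)^2dy.
\]
Direct integration gives $\int_0^1\Lambda_\alpha^2=1/3$ and
\[
\int_0^1\Lambda_\alpha\Lambda_\beta=\frac{1-\alpha^2-(1-\beta)^2}{6(1-\alpha)\beta}\qquad(\alpha<\beta).
\]
Expanding the square yields \eqref{eq:gamma}. \qed

\section{Maximizing the number of $k$-APs}\label{sec:extremal}

\subsection{Proof of Proposition~\ref{prop:extremal} for $[N]$}\label{sec:integers}

The argument is a weighted form of the order-theoretic pigeonhole method of \'Abrego, Fern\'andez-Merchant, Katz, and Kolesnikov~\cite{AFKK}.

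Let $s=\|h\|_1$, and cut $[0,s)$ into consecutive half-open intervals $U_1,\dots,U_N$ of lengths $h(1),\dots,h(N)$. Then $T(h)/2$ is the volume of the disjoint union of the boxes
\[
U_a\times U_{a+b}\times\dots\times U_{a+(k-1)b}\qquad(b>0).
\]
For a point $(z_0,\dots,z_{k-1})$ of this union, let $j\ge1$ be the least index with $z_j<js/(k-1)$. It exists because $z_{k-1}<s$, and it satisfies
\[
\frac{(j-1)s}{k-1}\le z_{j-1}<z_j<\frac{js}{k-1}.
\]
For each $j$, this confines $(z_{j-1},z_j)$ to a triangle of area $s^2/(2(k-1)^2)$. Given $j$, the pair $(z_{j-1},z_j)$ determines $(a,b)$, and the other coordinates then range over a set of volume at most $1$. Summing over the $k-1$ values of $j$ gives $T(h)/2\le s^2/(2(k-1))$. \qed

\subsection{Proof of Proposition~\ref{prop:extremal} for $\ZZ/N\ZZ$}

We reduce to the integers by the method of Green and Sisask~\cite{GS}, as is also done in~\cite{BGSZ}. An asymptotic bound is enough here, so no stability argument is needed.

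Write $r\cdot A=\{ra:a\in A\}$, and let $E(A,A')$ count the solutions of $a_1+a_1'=a_2+a_2'$ with $a_i\in A$ and $a_i'\in A'$. We quote two results, in both of which $N$ is an odd prime.

\begin{theorem}[{\cite[Proposition~3.2]{GS}}]\label{thm:GS}
For $\alpha,\beta\in(0,1/2)$ there are $M=M(\alpha)$ and $C=C(\alpha,\beta)$ such that every $A\subseteq\ZZ/N\ZZ$ has a partition $A_0\cup A_1\cup\dots\cup A_m$, with $m\le M$, satisfying the following for all $r,r'\in\{1,2\}$:
\begin{enumerate}
\item $|A_i-A_i|\le C|A_i|$ for $1\le i\le m$;
\item $E(r\cdot A_i,r'\cdot A_j)\le\beta|A|^3$ for $1\le i<j\le m$;
\item $E(r\cdot A_0,r'\cdot A)\le\alpha|A|^3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{BLR,GR}; see \cite[Theorem~4.1]{GS}}]\label{thm:rect}
For every $C$ there is $c>0$ such that, if $A\subseteq\ZZ/N\ZZ$ has $|A|\le cN$ and $|A-A|\le C|A|$, then $r\cdot A$ lies in an interval of length at most $N/4$ for some $r\ne0$.
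\end{theorem}

Let $s=\|h\|_1$, fix $\theta\in(0,1)$, and put $A=\{v:h(v)>\theta\}$. Then $|A|\le s/\theta=o(N)$. By \eqref{eq:pairs}, the edges not contained in $A$ contribute at most $k^3\theta s^2$ to $T(h)$. Choose $\alpha$ and then $\beta$ so that $2k^3(\sqrt\alpha+M^2\sqrt\beta)\le\theta^3$, and partition $A$ by Theorem~\ref{thm:GS}.

Consider an edge inside $A$ that lies in none of $A_1,\dots,A_m$. It has two adjacent terms $y\in S$ and $z\in S'$, where $(S,S')$ is either $(A_0,A)$ or $(A_i,A_j)$ with $1\le i<j$. Since $k\ge3$, one of $2y-z$ and $2z-y$ is also a term, and so lies in $A$. By the Cauchy--Schwarz inequality, the number of such pairs $(y,z)\in S\times S'$ is at most
\[
\sqrt{|A|\,E(2\cdot S,S')}+\sqrt{|A|\,E(S,2\cdot S')}.
\]
Each pair lies in at most $k^3$ edges, so there are at most $\theta^3|A|^2\le\theta s^2$ edges of this kind.

For large $N$, Theorem~\ref{thm:rect} places a dilate of each $A_i$, $i\ge1$, in an interval of length at most $N/4$. For integers in such an interval, $y+y'\equiv2z\pmod N$ implies $y+y'=2z$. Thus the $k$-APs in $A_i$ correspond to $k$-APs of integers, and Section~\ref{sec:integers} gives $T(h\one_{A_i})\le\|h\one_{A_i}\|_1^2/(k-1)$. Altogether,
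\[
T(h)\le\sum_{i=1}^m\frac{\|h\one_{A_i}\|_1^2}{k-1}+(k^3+1)\theta s^2\le\Bigl(\frac1{k-1}+(k^3+1)\theta\Bigr)s^2.
\]
As $\theta$ was arbitrary, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{AFKK} B.~\'Abrego, S.~Fern\'andez-Merchant, D.~J.~Katz, and L.~Kolesnikov, \emph{On the number of similar instances of a pattern in a finite set}, arXiv:1501.00076.

\bibitem{BGSZ} B.~B.~Bhattacharya, S.~Ganguly, X.~Shao, and Y.~Zhao, \emph{Upper tail large deviations for arithmetic progressions in a random set}, Int. Math. Res. Not. IMRN (2020), 167--213.

\bibitem{BLR} Y.~F.~Bilu, V.~F.~Lev, and I.~Z.~Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. \textbf{19} (1998), 343--353.

\bibitem{BG} J.~Bri\"et and S.~Gopi, \emph{Gaussian width bounds with applications to arithmetic progressions in random settings}, Int. Math. Res. Not. IMRN (2020), 8673--8696.

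\bibitem{CD} S.~Chatterjee and A.~Dembo, \emph{Nonlinear large deviations}, Adv. Math. \textbf{299} (2016), 396--450.

\bibitem{Eld} R.~Eldan, \emph{Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations}, Geom. Funct. Anal. \textbf{28} (2018), 1548--1596.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, \emph{Sets with small sumset and rectification}, Bull. London Math. Soc. \textbf{38} (2006), 43--52.

\bibitem{GS} B.~Green and O.~Sisask, \emph{On the maximal number of 3-term arithmetic progressions in subsets of $\ZZ/p\ZZ$}, Bull. Lond. Math. Soc. \textbf{40} (2008), 945--955.

\bibitem{HMS} M.~Harel, F.~Mousset, and W.~Samotij, \emph{Upper tails via high moments and entropic stability}, Duke Math. J. \textbf{171} (2022), 2089--2192.

\bibitem{HMS2} M.~Harel, F.~Mousset, and W.~Samotij, \emph{Upper tails for arithmetic progressions revisited}, arXiv:2409.08383.

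\bibitem{JKR} V.~Jain, F.~Koehler, and A.~Risteski, \emph{Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective}, Proc. STOC 2019, arXiv:1808.07226.

\bibitem{KS} G.~Kozma and W.~Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), 665--698.

\bibitem{LZ} E.~Lubetzky and Y.~Zhao, \emph{On the variational problem for upper tails in sparse random graphs}, Random Structures Algorithms \textbf{50} (2017), 420--436.

\bibitem{Mon} A.~Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012, 373--387.

\bibitem{War} L.~Warnke, \emph{Upper tails for arithmetic progressions in random subsets}, Israel J. Math. \textbf{221} (2017), 317--365.

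\end{thebibliography}

\end{document}
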